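# The homology of higher-dimensional categories with finite convergent presentations

Claude

*Autonomous unpublished manuscript*

**Abstract –** Guiraud and Malbos proved that, for $n\ge 2$, an $n$-category with a finite convergent presentation need not have finite derivation type. We determine all the possible polygraphic homology groups of these $n$-categories. They form exactly the same sequences as those of arbitrary finitely presented $n$-categories: above degree $n+1$, the only constraint is that the sequence comes from a computable chain complex. We also give, for every $n\geq 2$, a convergent presentation with one generating $n$-cell and one relation whose homology in degree $n+2$ has infinite rank. Each of the two results implies the theorem of Guiraud and Malbos.

## Introduction

**Convergence and finiteness conditions.** Squier discovered that a finite convergent presentation constrains the invariants of a monoid. The third homology group must be finitely generated [Sq], and the monoid must have finite derivation type [SOK]. In fact, all the homology groups are finitely generated [An, K90], and the same holds for categories [GM12]. A finite presentation alone does not give this, as Stallings's group shows [St]. In dimension $1$, homology therefore separates the finite convergent presentations from the finite ones.

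**Higher dimensions.** Guiraud and Malbos extended finite derivation type to $n$-categories presented by $(n+1)$-polygraphs. Their main theorem [GM09, Theorem 4.3.9] gives, for each $n\ge2$, an $n$-category that has a finite convergent presentation but does not have finite derivation type. Their example has three generating $n$-cells and four rules. It relies on *indexed* critical branchings, where two overlapping rules enclose a diagram of arbitrary size. Later works recover finitely many critical branchings by changing the framework [Mi, FM]. See [ABG+] for a general account.

This leaves open how much of Squier's homological obstruction survives. We show that none of it does.

**The realisation theorem.** We write $H_k$ for Métayer's polygraphic homology, with integer coefficients. A sequence of abelian groups is *effective* when it is the homology of a complex of free abelian groups whose basis and differential are listed by an algorithm (1.2.1).

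> **Theorem A (4.2.1).** *Let $n\ge2$ and let $(A_k)_{k\ge0}$ be a sequence of abelian groups. The following are equivalent.*
>
> 1. *It is the homology of a non-empty $n$-category presented by a finite convergent $(n+1)$-polygraph.*
> 2. *It is the homology of a non-empty finitely presented $n$-category.*
> 3. *It is effective, $A_0$ is free and non-zero, and $A_k$ is finitely generated for $k\le n+1$.*

Finite derivation type forces $H_{n+2}$ to be finitely generated (1.2.3). By Theorem A, finite convergence allows this group to be any recursively presented abelian group, such as $\mathbb Q$ or $\mathbb Q/\mathbb Z$, and all the higher groups can be prescribed at the same time. The range $n\geq2$ is optimal, by the results recalled above.

The model for this statement is the work of Baumslag, Dyer and Miller on the homology sequences of finitely presented groups [BDM]. Their theorem does not concern convergence, and we do not use it.

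**One generator and one relation.** Every finitely generated one-relator monoid has finite derivation type, even without convergence [K00]. In higher dimensions, the two hypotheses together are not enough.

> **Theorem B (5.2.3).** *For every $n\ge2$, there is a finite convergent $(n+1)$-polygraph with exactly one $n$-cell and one $(n+1)$-cell, presenting an $n$-category whose group $H_{n+2}$ has infinite rank. This $n$-category does not have finite derivation type. Neither number of cells can be lowered.*

For $n=2$, the generator has two inputs and two outputs. In the usual notation for braids, the rule is $s_1s_2s_1\Rrightarrow s_1s_2s_2s_1$.

**Method.** Section 2 reduces the homology of certain $2$-categories, whose diagrams have at most two wires, to that of ordinary categories. It adapts the unfolding argument of Lafont and Métayer [LM] and Guetta [Gu] to a base that is not free. Section 3 encodes a computable action of a category in a finite convergent system on two wires. The relations satisfied by the action are needed only to close indexed branchings. Section 4 chooses the action, and Section 5, which depends only on Section 1, proves Theorem B.

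**Perspectives.** Our results concern constant coefficients. We do not determine the homotopy types of the $n$-categories in question, nor which patterns of the higher conditions $\mathrm{FDT}_p$ of [GM12] they realise.

We follow [GM09] for polygraphs, convergence, the track category $\Sigma^\top$ and homotopy bases, and [BN] for elementary rewriting. Higher categories are strict, and composites are written in diagrammatic order.

## 1. Polygraphic homology

### 1.1. Resolutions and homology

**1.1.1. Definitions.** An $\omega$-functor $p$ is a *trivial fibration* when it is surjective on $0$-cells and, for all parallel $k$-cells $x,y$, every $(k+1)$-cell $p(x)\to p(y)$ lifts to a cell $x\to y$. Any two $0$-cells count as parallel. Trivial fibrations are stable under pullback. The *cofibrations* are the $\omega$-functors with the left lifting property against them, and they include free adjunctions of cells.

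A *resolution* of $\mathcal C$ is a trivial fibration $P\to\mathcal C$ with $P$ free on an $\omega$-polygraph. The complex $\lambda P$ is generated in degree $k$ by the $k$-cells of $P$, with relations $x\star_i y=x+y$ and differential $t-s$. The functor $\lambda$ is defined in this way on all $\omega$-categories. It preserves colimits, and freely adjoining a cell adds a free generator.

The groups $H_k(\mathcal C)=H_k(\lambda P)$ do not depend on the resolution [Me]. For a category, they are the homology groups of its nerve [LM, Gu]. We write $\widetilde H_k$ for reduced homology.

**1.1.2. Resolutions from presentations.** Let $\Sigma$ be an $(n+1)$-polygraph presenting $\mathcal C$. Add to $\Sigma$ a reversed copy of each $(n+1)$-cell. Then, for $k=n+1,n+2,\dots$, add $(k+1)$-cells so that any two parallel $k$-cells become joined by a $(k+1)$-cell. The result is a resolution of $\mathcal C$.

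**1.1.3. Suspensions and wedges.** The suspension $S\mathcal C$ has two $0$-cells, with $\mathcal C$ as the $\omega$-category of cells from the first to the second. Suspension preserves resolutions, as well as finiteness and convergence of polygraphs. For non-empty $\mathcal C$, the complex $\lambda SP$ gives
$$H_0(S\mathcal C)=\mathbb Z,\qquad H_{k+1}(S\mathcal C)\cong\widetilde H_k(\mathcal C).$$

A *root* of a polygraph is a $0$-cell that is not the $0$-target of any generator of positive dimension. Every suspension has one. If we glue finitely many $(n+1)$-polygraphs at roots, no new composites arise. Hence this *wedge* preserves convergence, it is resolved by a wedge of resolutions, and its reduced homology is the direct sum of those of the pieces.

**1.1.4. Modules.** Left and right modules over a category $\mathbf C$ are contravariant and covariant functors to abelian groups, respectively. For a right module $M$, we put $M_{h\mathbf C}=M\otimes^{\mathrm L}_{\mathbf C}\mathbb Z$. The complex $\mathbb Z_{h\mathbf C}$ computes the homology of the nerve of $\mathbf C$.

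For a pointed set $X$, we denote by $\widetilde X$ the free abelian group on $X$ modulo the base point. The notation $[k]$ raises the degrees of a complex by $k$.

### 1.2. Finiteness conditions

**1.2.1. Effective sequences.** A non-negatively graded complex of free abelian groups is *effective* when an algorithm lists a basis of it, finite or infinite, giving for each element its degree and its boundary. By delaying outputs, we may assume that each boundary only involves elements listed earlier. A sequence of abelian groups is *effective* when it is the homology of an effective complex.

**1.2.2. Proposition.** *The homology of a finitely presented $n$-category is effective, and it is finitely generated in degrees at most $n+1$.*

*Proof.* The resolution of 1.1.2 has finitely many generators up to dimension $n+1$, which gives the second assertion.

Cells of a free $k$-category are represented by formal composites. Well-formedness and equality of such expressions are established by finite derivations from the axioms and the boundaries of the generators. Thus an enumeration of the generators up to dimension $k$ yields, uniformly in $k$, an enumeration of the pairs of expressions that denote parallel $k$-cells. For $k>n$, take one $(k+1)$-generator for each such pair. Its boundary in $\lambda P$ is computed by counting the $k$-generators in the two expressions. $\square$

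The next statement is the analogue of a classical fact on monoids [CO].

**1.2.3. Proposition.** *If an $n$-category has finite derivation type, then its group $H_{n+2}$ is finitely generated.*

*Proof.* Take a finite presentation $\Sigma$ with a finite homotopy basis. In 1.1.2, adjoin $(n+2)$-cells in both directions for the relations saying that each rule is inverse to its reversed copy, and for a lift of each sphere of the basis. Being joined by an $(n+2)$-cell is then a congruence on $(n+1)$-cells. It descends to $\Sigma^\top$ and contains the homotopy basis, so it relates all parallel cells. Hence there is a resolution with finitely many generators of dimension $n+2$. $\square$

## 2. Rewriting on two wires

### 2.1. Two-wire systems

**2.1.1. Definition.** Let $V$ be the graph
$$p\xrightarrow{\ \mathsf{on}\ }q\xleftarrow{\ \mathsf{off}\ }p'.$$
Let $W$ be a finite non-empty graph and put $\mathbf F=V^*\times W^*$. Let $\mathbf T$ be a category obtained from $\mathbf F$ by freely adjoining finitely many *extra objects* and *extra arrows*. An arrow of $\mathbf T$ is uniquely an alternating string of arrows of $\mathbf F$ and extra arrows, so $\mathbf T$ is cancellative.

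A *two-wire system* is such a category with a finite set of rules, each of which is a pair of parallel arrows. A rewriting step replaces a factor equal to the left-hand side of a rule by its right-hand side. This is a typed form of trace rewriting [Di]. We denote by $\mathbf D$ the quotient of $\mathbf T$ by the rules.

**2.1.2. The associated $3$-polygraph.** It has three $0$-cells $0,1,2$. Its $1$-cells and $2$-cells are:

- the vertices and edges of $V$, placed between $0$ and $1$;
- the vertices and edges of $W$, placed between $1$ and $2$;
- the extra objects and extra arrows, placed between $0$ and $2$.

In the free $2$-category, the category of cells from $0$ to $2$ is $\mathbf T$. We take the rules as $3$-cells. They admit no non-trivial $0$-composition, so the rewriting steps of the polygraph are those of the system. The polygraph is finite, has the root $0$, and is convergent if the system is. We denote by $\mathcal C$ the $2$-category it presents.

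**2.1.3. Sequential systems.** A convergent two-wire system is *sequential* when every reducible arrow has a least reducible prefix, for the prefix order.

In that case, choose a rewriting step on each reducible arrow that has no proper reducible prefix. Always rewriting the least reducible prefix by the chosen step defines a reduction $\sigma(u)$ from $u$ to its normal form $\widehat u$. If $u$ is reducible, then $u$ and $uv$ have the same least reducible prefix. Noetherian induction on $u$ therefore gives
$$\sigma(uv)=\big(\sigma(u)\,v\big)\star_1\sigma(\widehat u\,v).\tag{$*$}$$
This is the defining property of a left normalisation strategy in [GM12].

### 2.2. The comparison of homologies

**2.2.1. Oplax transformations.** Let $\mathbb I$ be the category with one non-identity arrow, and let $\otimes$ be the Gray tensor product. An *oplax transformation* between $\omega$-functors $F,G:X\to Y$ is an $\omega$-functor $\mathbb I\otimes X\to Y$ that restricts to $F$ and $G$. We use three known facts.

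- If $X$ is a category, a transformation consists of $1$-cells $\alpha_x:Fx\to Gx$ and, for $u:x\to y$, of $2$-cells between $\alpha_x\star_0Gu$ and $Fu\star_0\alpha_y$, compatible with identities and composition [AM, Appendix B]. The direction of these $2$-cells will not matter.
- A transformation induces a chain homotopy between $\lambda F$ and $\lambda G$ [Me, Gu].
- If $X'\to X$ is a cofibration, then so is the pushout-product $(\mathbb I\otimes X')\cup(\partial\mathbb I\otimes X)\to\mathbb I\otimes X$ [AL].

**2.2.2. Proposition.** *For a sequential two-wire system, $H_0(\mathcal C)=\mathbb Z$ and $H_{k+1}(\mathcal C)\cong\widetilde H_k(\mathbf D)$ for all $k\ge0$.*

*Proof.* Freely adjoin to $\mathbf T$ the rules and their reverses as $2$-cells, then higher cells, so as to get a trivial fibration $Q\to\mathbf D$. Let $P$ have the $0$-cells $0,1,2$, with
$$P(0,1)=V^*,\qquad P(1,2)=W^*,\qquad P(0,2)=Q,$$
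and with composition given by $\mathbf F\to Q$. Freely adjoining a $k$-cell to $P(0,2)$ amounts to freely adjoining a $(k+1)$-cell to $P$. So $P$ is a resolution of $\mathcal C$.

*Step 1: the inclusion $SQ\to P$ induces a quasi-isomorphism after applying $\lambda$.* Let $P'\subseteq P$ be generated by the cells coming from $V$ and $W$. The quotients $\lambda SQ/\lambda S\mathbf F$ and $\lambda P/\lambda P'$ coincide, so it suffices to treat $S\mathbf F\to P'$.

The complex $\lambda\mathbf F$ lies in degrees $0$ and $1$, where it computes the homology of the square complex $V\times W$. As $V$ is a tree, the inclusion of $W^*$ at the vertex $q$ gives a quasi-isomorphism $\lambda SW^*\to\lambda S\mathbf F$. The composite $\lambda SW^*\to\lambda P'$ is injective. Its cokernel is the shifted augmented chain complex of $V$, which is acyclic. This proves Step 1.

It remains to show that $\lambda Q$ computes the homology of $\mathbf D$. This needs an argument because $Q$ is not free.

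*Step 2: unfolding.* For an object $x$ of $\mathbf D$, let $\mathbf T_x$ and $Q_x$ be the pullbacks of $\mathbf T$ and $Q$ along $x\backslash\mathbf D\to\mathbf D$. A cell of $Q_x$ is a pair $(l,\xi)$, where $\xi$ is a cell of $Q$ and $l$ is an arrow of $\mathbf D$ from $x$ to the $0$-source of $\xi$.

This pullback functor has a right adjoint. On an $\omega$-category $Z$ over $x\backslash\mathbf D$, it is described as follows. A $0$-cell over $y$ is a family $(z_l)_{l\in\mathbf D(x,y)}$, with $z_l$ a $0$-cell of $Z$ over $l$. A higher cell over $d:y\to y'$, between the $0$-cells $(z_l)$ and $(z'_{l'})$, is a family of cells of $Z$ over the arrows $(l,d)$, with $0$-source $z_l$ and $0$-target $z'_{ld}$.

The pullback thus preserves colimits. It follows that $Q_x$ is obtained from $\mathbf T_x$ by freely adjoining the lifts $(l,\xi)$ of the generators of dimension at least $2$. Moreover, $\mathbf T_x$ is presented by the lifts of the generating arrows of $\mathbf T$ and of the squares of $V\times W$.

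Put $\mathcal L(x)=\lambda Q_x$. This is a complex of left $\mathbf D$-modules, and each $\mathcal L_k$ with $k\neq1$ is a sum of representable modules. The same holds for $\mathcal L_1$. Indeed, for an edge $w$ of $W$, each lift of $(p,w)$ or $(p',w)$ occurs in exactly one square relation, and each square relation contains exactly one such lift. The relations therefore just eliminate these generators. Comparing bases gives $\mathbb Z\otimes_{\mathbf D}\mathcal L=\lambda Q$.

*Step 3: $\mathcal L$ is a resolution of $\mathbb Z$.* For an arrow $l$ of $\mathbf D$, write $\widehat l$ for the normal form that represents it. By $(*)$, the cells
$$\alpha_l=(1_x,\widehat l\,),\qquad \alpha_{(l,u)}=\big(1_x,\sigma(\widehat l\,u)\big)$$
define an oplax transformation from the constant functor at $1_x$ to the inclusion $\mathbf T_x\to Q_x$. If the convention on directions requires it, we read the reductions backwards, using the reversed rules.

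This transformation lies over the natural transformation expressing that $1_x$ is initial in $x\backslash\mathbf D$. Now $\mathbf T_x\to Q_x$ is a cofibration and $Q_x\to x\backslash\mathbf D$ is a trivial fibration. By 2.2.1, $\alpha$ extends to a transformation from the constant functor to the identity of $Q_x$, and $\mathcal L(x)$ is a resolution of $\mathbb Z$.

Thus $\mathcal L$ is a projective resolution of $\mathbb Z$, and $\lambda Q$ computes the homology of $\mathbf D$. $\square$

## 3. The main construction

### 3.1. Statement and auxiliary structures

**3.1.1. The data.** Let $\mathbf A$ and $\mathbf B$ be finite categories with the same non-empty set $I$ of objects and with no cycle of non-identity arrows. Let $\pi:\mathbf A\to\mathbf B$ be a full functor that is the identity on objects.

Let $(Y_k)_{k\ge0}$ be functors from $\mathbf B$ to pointed sets. We assume that this sequence is *enumerable*: an algorithm lists without repetition the non-base elements of all the sets $Y_k(i)$. With each element it gives $k$, $i$ and the images under the non-identity arrows. These images are base points or elements listed earlier.

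**3.1.2. Theorem.** *There is a finite convergent $3$-polygraph with a root, presenting a $2$-category $\mathcal C$ such that, for all $m$,*
$$\widetilde H_m(\mathcal C)\cong H_{m-2}\Big(\operatorname{cone}\big((\widetilde Y_0)_{h\mathbf A}\to(\widetilde Y_0)_{h\mathbf B}\big)\Big)\ \oplus\ \bigoplus_{k\ge1}H_{m-k-3}\big((\widetilde Y_k)_{h\mathbf A}\big).$$

The proof occupies this section.

**3.1.3. The outer category.** Let $\Gamma$ be the free monoid on $a,b,c$. Let $\varphi$ be its endomorphism that sends $a$ to $ab$ and fixes $b$ and $c$.

The category $\mathbf O$ has objects $i$ and $\bar\imath$, for $i\in I$. With $w\in\Gamma$, $\varepsilon\in\{0,1\}$, $k\in\mathbb N$, $\delta\in\mathbf A(i,j)$ and $\beta\in\mathbf B(i,j)$, its arrows are the symbols
$$\mathbf O(i,j)=\{we^\varepsilon\delta\}\sqcup\{0\},\qquad \mathbf O(i,\bar\jmath)=\{wr\beta\}\sqcup\{0\},\qquad \mathbf O(\bar\imath,\bar\jmath)=\{f^k\beta\}.$$
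The zero arrows are absorbing, the arrows $\delta$ commute with $\Gamma$ and $e$, the arrows $\beta$ commute with $f$, and
$$ew=\varphi(w)e,\qquad ee=0,\qquad er=0,\qquad \delta r=r\,\pi(\delta),\qquad rf=acr.$$
Let $\mathbf J$ and $\mathbf K$ be the full subcategories on $I$ and on $\bar I$. Composition is associative because the sets $\mathbf O(i,\bar\jmath)$ form a $(\mathbf J,\mathbf K)$-biset, on which $e$ acts by zero and $f$ acts by $w\mapsto wac$.

The arrows $e^\varepsilon\delta$ are called *short*, and there are finitely many of them. Choose a lift $\widehat\beta$ in $\mathbf A$ of each arrow $\beta$ of $\mathbf B$. For a short arrow $t$, put $t^\flat=\widehat{\pi(\delta)}$ if $t=\delta$, and $t^\flat=0$ if $t=e\delta$. Then $tr=t^\flat r$.

**3.1.4. The action.** Name each listed element by the number, at least $1$, of the computation step at which it is listed. Put $X(i)=\mathbb N^2$, with base point $(0,0)$. If $y$ names an element of $Y_k(i)$, set
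$$(y,m)a=(y,2m+1),\qquad (y,m)b=(y,2m),\qquad \big(y,2^k(2m+1)\big)c=(y,m+1),$$
and set $(y,m)\beta=(y\beta,m)$ when $y\beta$ is not the base point. In every other case, $a,b,c$ and the non-identity arrows of $\mathbf B$ give the base point.

These are commuting actions of $\Gamma$ and $\mathbf B$. They make $X$ a functor from $\mathbf O$ to pointed sets. Here $X(\bar\imath)=X(i)$, the arrow $r$ acts as the identity, $f$ acts as $ac$, $\delta$ acts as $\pi(\delta)$, and $e$ and the zero arrows are constant.

We identify $\mathbb N^2$ with $\mathbb N$ by Cantor's pairing, so that the base point is $0$. Every arrow then acts by a primitive recursive function, since the information attached to $y$ is obtained by running the algorithm for $y$ steps.

We compute these functions by string rewriting, using the classical reduction of primitive recursion to iteration.

**3.1.5. Lemma.** *Given finitely many primitive recursive functions $\mathbb N\to\mathbb N$, there is a finite convergent $2$-polygraph $\Pi$, whose $0$-cells are natural numbers, with the following properties.*

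- *Each path $l\to k$ denotes a map $\mathbb N^k\to\mathbb N^l$. The path $uv$ denotes $u\circ v$, and the rules preserve denotations.*
- *Each given function is denoted by a path $1\to1$.*
- *The normal forms $1\to0$ are the numerals $\mathsf s^m\mathsf z$, and $\mathsf s^m\mathsf z$ denotes $m$.*

*Proof.* For $k\geq1$, start with *constructors* $\mathsf s:k\to k$ and $\mathsf z:k\to k-1$, denoting $(m,x)\mapsto(m+1,x)$ and $x\mapsto(0,x)$. Given paths $u:l\to l$ and $v:l\to k-1$, we allow ourselves to adjoin a letter $F:l\to k$ with the rules
$$F\mathsf s\to uF,\qquad F\mathsf z\to v.$$
It denotes $(m,x)\mapsto u^m(v(x))$.

Any system built in finitely many such steps terminates, by the recursive path order in which newer letters are greater. It has no overlaps, so it is convergent. In a path with target $0$, the last letter that is not a constructor, if any, is followed by a constructor. This gives the normal forms.

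The maps that can be denoted are closed under composition. They are closed under $g\mapsto g\times1$, by raising all the $0$-cells by one, and under $g\mapsto1\times g$, by taking $(u,v)=(\mathsf s,\mathsf zg)$. We obtain the deletion of the first argument by taking $u$ and $v$ empty, its duplication from $(u,v)=(\mathsf s(1\times\mathsf s),\mathsf{zz})$, and the exchange of the first two arguments from $(u,v)=(1\times\mathsf s,1\times\mathsf z)$.

We thus have zero, successor, projections, tupling and iteration. Primitive recursion with step function $g$ is obtained by iterating $(m,y,x)\mapsto(m+1,g(m,y,x),x)$. Finally, we keep only the finitely many $0$-cells up to the largest one used. $\square$

**3.1.6. The queue.** The graph $G$ has vertices $i$ and $i'$, for $i\in I$. Its edges are $\rho:i\to i'$, loops $a,b,c$ at $i'$, and $\langle t\rangle:i'\to j$ for each short arrow $t:i\to j$, identities included.

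A path $\gamma$ of $G$ has a value $|\gamma|$ in $\mathbf J$, obtained by erasing $\rho$ and reading $\langle t\rangle$ as $t$. By 3.1.5, we fix $\Pi$ and, for each edge $g$ of $G$, a path $h(g):1\to1$ denoting the action of $|g|$ on $X$.

### 3.2. The two-wire system

**3.2.1. Generators.** The graph $W$ has as vertices the pairs $(\kappa,m)$ made of a vertex of $G$ and a $0$-cell of $\Pi$. Its edges are the pairs $(g,m)$ and $(\kappa,\mu)$, for an edge $g$ of $G$ and a letter $\mu$ of $\Pi$. We write them simply $g$ and $\mu$.

The objects of $\mathbf F$ are called *inner*. The extra objects are $\bot$ and the *outer* objects $i$, $\bar\imath$. The extra arrows are:

- the *opening letters* $L_i:\bot\to(p,i,1)$ and $L_{i'}:\bot\to(p',i',1)$;
- the *closing letters* $R_i:(q,i,0)\to i$, and $R_t:(q,i',0)\to j$ for each short arrow $t:i\to j$;
- the *outer letters*, with the same boundaries as in $\mathbf O$: the letters $a,b,c,r,f$ at each object concerned, the non-identity short arrows $t$, and the non-identity arrows $\beta$;
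- a *zero letter* $0:x\to y$ for each object $x\notin\bar I$ and each outer object $y$.

The outer letters $a,b,c,t$ are called *$\mathbf J$-letters*. We put $v_i=\mathsf{on}$ and $v_{i'}=\mathsf{off}$.

**3.2.2. Rules.** We take all the well-typed instances of the following schemes. Whenever the product in $\mathbf J$ or the arrow $t^\flat$ used on a right-hand side is zero, that right-hand side is the zero letter.

1. Over the vertex $q$ of $V$ only: the rules of $\Pi$, and $\mu g\to g\mu$.
2. For each edge $g:\kappa\to\kappa_1$ of $G$: $\ L_\kappa\,v_\kappa\,g\to L_{\kappa_1}\,v_{\kappa_1}\,h(g)$.
3. On outer letters, with $x\in\{a,b,c\}$ and $t=e^\varepsilon\delta$:
$$t\,x\to\varphi^\varepsilon(x)\,t,\qquad t\,t'\to(tt'),\qquad \beta\,\beta'\to(\beta\beta'),\qquad \beta f\to f\beta,$$
$$rf\to acr,\qquad r\beta\to\widehat\beta\,r,\qquad t\,r\to t^\flat r\quad(t\ne t^\flat).$$
4. With $x$ a $\mathbf J$-letter, $w\in\Gamma$ read as a path of loops of $G$, and $t,t'$ short:
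$$\begin{aligned}
\mathsf{on}\,R_i\,x&\to\mathsf{on}\,\rho\,w\,R_{t'}&&\text{where }x=wt'\text{ in }\mathbf J,\\
\mathsf{on}\,R_t\,x&\to\mathsf{on}\,w\,R_{t'}&&\text{where }tx=wt'\text{ in }\mathbf J,\\
\mathsf{on}\,R_t\,r&\to\mathsf{on}\,R_{t^\flat}\,r&&\text{if }t\neq t^\flat.
\end{aligned}$$
5. For each short arrow $t:i\to j$: $\ \mathsf{off}\,R_t\to\mathsf{off}\,\langle t\rangle\,R_j$.
6. $L_i\,\mathsf{on}\,\mathsf z\,R_i\to0$, and $x\,0\to0$, $0\,x\to0$ for every generating arrow $x$ of $\mathbf T$.

Informally, the part of a word between an opening and a closing letter is a register holding an element of $X$. Its right end absorbs $\mathbf J$-letters, putting $a,b,c$ in the queue and multiplying the short arrows together. Its left end turns the queue into programs. Since $\mathsf{on}$ and $\mathsf{off}$ commute with the edges of $W$, they are adjacent to both ends at once. This lets the left end order the right end to release its short arrow.

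**3.2.3. Notation.** An arrow of $\mathbf T$ without zero letter consists of at most an opening letter, an arrow of $\mathbf F$, a closing letter and an *outer word*, in this order. Its component in $V^*$ is its *mode*, which is $\mathsf{on}$, $\mathsf{off}$ or empty. Its component in $W^*$ is a shuffle of a path $\gamma$ of $G$ and a path $\mu$ of $\Pi$. We write $\widehat\mu$ for the $\Pi$-normal form of $\mu$, and $y$ for the value of the outer word in $\mathbf O$.

**3.2.4. Termination.** First consider only arrows and rules without zero letter. Interpret the outer letters as increasing maps of the positive integers:
$$a,b,c:\ m\mapsto m+1,\qquad f:\ m\mapsto m+3,\qquad r:\ m\mapsto m,\qquad \beta:\ m\mapsto4m,$$
and $t:m\mapsto3m$ if $t=t^\flat$, $t:m\mapsto 4m$ otherwise. The *weight* of an outer word is obtained by applying its letters to $1$, from right to left.

Each rule decreases the following list in the lexicographic order.

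| Quantity | Rules that decrease it and preserve the previous ones |
|---|---|
| The weight of the outer word | (3) and the first two rules of (4) |
| $0$ for $R_i$; $1$ for $R_t$ with $t=t^\flat$; $2$ for the other $R_t$ | the third rule of (4), and (5) |
| The length of $\gamma$ | (2) |
| The path $\mu$, ordered by $\Pi$-reduction | the rules of $\Pi$ |
| The number of pairs in which a letter of $\mu$ precedes an edge of $\gamma$ | $\mu g\to g\mu$ |

So these rules terminate. Since rewriting is compatible with contexts, the order generated by these steps and by passing to a proper factor is also well-founded.

A general arrow is cut by its zero letters into factors without zero letter. Every rule decreases the multiset of these factors for the multiset extension of that order. Hence the whole system terminates.

**3.2.5. Normal forms and confluence.** For each source and target, we give an invariant of rewriting that separates the normal forms. Together with termination, this proves confluence. An arrow that contains a zero letter has invariant $0$, and the only such normal form is the zero letter itself. Consider now arrows without zero letter.

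*(a) The source is outer.* The invariant is $y$. The rules (3) hold in $\mathbf O$. The normal forms are the words $wt$, $w\widehat\beta r$ and $f^k\beta$, with identities omitted. They correspond bijectively to the non-zero arrows of $\mathbf O$.

*(b) The target is not outer.* If the target does not lie over $q$, no rule applies. Suppose that it does. For an inner source, the invariant is $(\gamma,\widehat\mu)$ and the normal form is $\gamma\widehat\mu$, with the mode imposed by the source. For the source $\bot$ and $\gamma=g_1\cdots g_k$, the invariant is the $\Pi$-normal form of $h(g_k)\cdots h(g_1)\mu$. The normal forms are the arrows $L_\kappa v_\kappa\widehat\mu$, with $\kappa$ imposed by the target.

*(c) The source is inner and the target is outer.* The source determines the mode.

- If the mode is empty, the invariant is $(\gamma,\widehat\mu,R,y)$, where $R$ is the closing letter. It is $0$ if $y=0$.
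- In mode $\mathsf{off}$, we use the same invariant after replacing $(\gamma,R_t)$ by $(\gamma\langle t\rangle,R_j)$. The normal forms have a closing letter $R_j$.
- In mode $\mathsf{on}$, if the closing letter is $R_i$ and $y$ is $1$ or $r$, the invariant is $(\gamma,\widehat\mu,R_i,y)$. Otherwise, replace $(\gamma,R_i)$ by $(\gamma\rho,R_{1_i})$ if necessary, so that the closing letter is some $R_t$. If $ty=0$, the invariant is $0$. If not, write uniquely $ty=wy'$, with $w\in\Gamma$ and with $y'$ short or of the form $r\beta$. The invariant is $(\gamma w,\widehat\mu,y')$.

In mode $\mathsf{on}$, an outer word that begins with a $\mathbf J$-letter never has value $1$ or $r$, because $\mathbf A$ has no cycles. The rules (4) then preserve the invariant by associativity in $\mathbf O$. In a normal form, the outer word is empty or is $r$, and $R_tr$ occurs only with $t=t^\flat$. So the invariant separates the normal forms.

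*(d) The source is $\bot$ and the target is outer.* The path $\mu$ goes from $1$ to $0$ and denotes a number $m$. The invariant is the element
$$m\cdot|\gamma|\cdot t\cdot y$$
of $X$, where $t$ is the index of the closing letter, with $t=1$ for $R_i$. The invariant $0$ is identified with the base point. Every rule preserves this element, since $X$ is a functor on $\mathbf O$ and $h(g)$ denotes the action of $|g|$.

In a normal form, $\gamma$ is empty by (1) and (2). The opening letter cannot be $L_{i'}$, since (5) would apply. By (3), (4) and (6), the normal forms are therefore
$$L_i\,\mathsf{on}\,\mathsf s^m\mathsf z\,R_i\qquad\text{and}\qquad L_i\,\mathsf{on}\,\mathsf s^m\mathsf z\,R_i\,r,\qquad m\ne0.$$
Their invariant is $m$, so they are separated.

**3.2.6. Proposition.** *The system is convergent and sequential.*

*Proof.* Convergence has just been proved. The target of every left-hand side is outer or lies over $q$, so the same holds for every reducible arrow. The prefixes of a given arrow that have such a target contain its whole mode. They are therefore totally ordered, and the reducible ones have a least element. $\square$

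### 3.3. Computation of the homology

**3.3.1. Notation.** Let $\mathbf E$ be the full subcategory of $\mathbf D$ on the objects outside $\bar I$. For $x$ in $\mathbf E$ and $y$ outer, the set $\mathbf D(x,y)$ is pointed by the zero arrow. By 3.2.5, the full subcategory on the outer objects is $\mathbf O$, and the restriction of $\mathbf D(\bot,-)$ to it is $X$.

Let $\Lambda=\widetilde{\mathbf J}$ be the linearisation of $\mathbf J$ in which the zero arrows are identified with $0$. Let $\Omega$ be the $(\Lambda,\mathbf K)$-bimodule formed by the groups $\widetilde{\mathbf O}(i,\bar\jmath)$. For $x$ in $\mathbf E$, let $M_x$ be the right $\Lambda$-module $\widetilde{\mathbf D}(x,-)$.

**3.3.2. Lemma.**

1. *For $x\neq\bot$, the module $M_x$ is the direct sum of a projective module and of a module on which all non-identity arrows act by zero.*
2. *Composition induces an isomorphism from $M_x\otimes_\Lambda\Omega$ to the $\mathbf K$-module $\widetilde{\mathbf D}(x,-)$.*

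*Proof.* (1) For $x\in I$, the module is representable. For an inner object $x$, we use 3.2.5(c). If the mode is empty or $\mathsf{off}$, the module is free on the normal forms with empty outer word.

In mode $\mathsf{on}$, the normal forms ending with some $R_t$ span a free submodule. A basis is given by the triples $(\gamma,\widehat\mu,R_{1_i})$ in which $\gamma$ does not end with a loop. A complement is spanned by the differences
$$(\gamma,\widehat\mu,R_i)-(\gamma\rho,\widehat\mu,R_{1_i}),$$
and the rules (4) show that every $\mathbf J$-letter annihilates them.

(2) An arrow of $\mathbf T$ from $x$ to $\bar\jmath$ without zero letter is uniquely $u\,r\,u'$. Send it to $u\otimes ru'$, and send the other arrows to $0$. This respects the rules applied inside $u$, the rules (3) and the rules (6). It respects the third rule of (4), since $\mathsf{on}\,R_t=\mathsf{on}\,R_{1_i}\,t$ in $\mathbf D$ and $tr=t^\flat r$. It thus defines the inverse map. $\square$

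**3.3.3. The complex $\Theta$.** Choose a projective resolution $B\to\mathbb Z$ of left $\mathbf K$-modules, and a projective resolution $N\to\Omega\otimes_{\mathbf K}B$ of complexes of left $\Lambda$-modules. For a right $\Lambda$-module $M$, put
$$\Theta(M)=\operatorname{cone}\big(M\otimes_\Lambda N\to M\otimes_\Lambda\Omega\otimes_{\mathbf K}B\big).$$
This functor preserves direct sums, and $\Theta(M)$ is acyclic when $M$ is projective.

In the next lemma, $\varphi$ twists a periodic resolution differently in each degree. A similar device isolates a single homological degree in [JS].

**3.3.4. Lemma.** *Let $M$ be a right $\mathbf B$-module with a commuting action of $\Gamma$, seen as a $\Lambda$-module on which $e$ acts by zero. Write $U_k$ for the cone of the operator $1-ab^kc$. Then*
$$\Theta(M)\simeq\operatorname{cone}\big(U_0(M_{h\mathbf A})\to U_0(M_{h\mathbf B})\big)\ \oplus\ \bigoplus_{k\ge1}U_k(M_{h\mathbf A})[k+1].$$
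*In particular, $\Theta(M)$ is acyclic if $a$ acts by zero.*

*Proof.* Let $\Lambda_0$ be the ring $\mathbb Z\Gamma\oplus\mathbb Z\Gamma e$. We have
$$\Lambda=\Lambda_0\otimes\mathbb Z\mathbf A,\qquad \Omega=(\Lambda_0/\Lambda_0e)\otimes\mathbb Z\mathbf B.$$
Choose projective resolutions $B_{\mathbf A}$ and $B_{\mathbf B}$ of $\mathbb Z$ over $\mathbf A$ and $\mathbf B$, with a comparison map along $\pi$. Take for $B$ the tensor product of $B_{\mathbf B}$ with the cone of $1-f$ on $\mathbb Z[f]$. Then $\Omega\otimes_{\mathbf K}B$ is the tensor product of $B_{\mathbf B}$ with the cone of right multiplication by $1-ac$ on $\Lambda_0/\Lambda_0e$.

The left module $\Lambda_0/\Lambda_0e$ has the free resolution
$$\cdots\xrightarrow{\ \cdot e\ }\Lambda_0\xrightarrow{\ \cdot e\ }\Lambda_0.$$
Since $e\,ab^kc=ab^{k+1}c\,e$, right multiplication by $1-ac$ lifts to right multiplication by $1-ab^kc$ in degree $k$. Take for $N$ the tensor product of $B_{\mathbf A}$ with the cone of this lift.

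As $e$ acts by zero on $M$, we get $M\otimes_\Lambda N=\bigoplus_{k\geq0}U_k(M_{h\mathbf A})[k]$. As $\pi$ is full, we get $M\otimes_\Lambda\Omega=M$, so the target of the map in 3.3.3 is $U_0(M_{h\mathbf B})$. That map is induced by $\pi$ on the summand $k=0$ and vanishes on the others. $\square$

**3.3.5. Lemma.** *For all $m$, we have $\widetilde H_{m+1}(\mathbf D)\cong H_m(\Theta(\widetilde X))$.*

*Proof.* There is no arrow from $\mathbf K$ to $\mathbf E$. The simplices of the nerve of $\mathbf D$ that lie in neither subcategory therefore form a shifted two-sided bar complex. So the chain complex $C(\mathbf D)$ of the nerve is the cone of a map
$$\mathbb Z\otimes^{\mathrm L}_{\mathbf E}\mathbb Z\mathbf D\otimes^{\mathrm L}_{\mathbf K}\mathbb Z\longrightarrow C(\mathbf E)\oplus C(\mathbf K),$$
which factors through the augmentation of the $(\mathbf E,\mathbf K)$-bimodule $\mathbb Z\mathbf D$.

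The zero arrows split this bimodule as $\mathbb Z\oplus\widetilde{\mathbf D}$, the second summand being identified with the kernel of the augmentation. The cone on the first summand computes the homology of the join of the nerves of $\mathbf E$ and $\mathbf K$. This join is contractible, because the zero arrows to a fixed object of $I$ form a natural transformation from the identity of $\mathbf E$ to a constant functor. By 3.3.2(2), it follows that
$$\widetilde H_{m+1}(\mathbf D)\cong H_m\big(\mathbb Z\otimes^{\mathrm L}_{\mathbf E}(M_-\otimes_\Lambda\Omega\otimes_{\mathbf K}B)\big).$$

For $i\in I$, the representable left module $\mathbb Z\mathbf E(-,i)$ splits in the same way as $\mathbb Z\oplus\widetilde{\mathbf D}(-,i)$. Hence $\widetilde{\mathbf D}(-,i)$ is projective and $\mathbb Z\otimes_{\mathbf E}\widetilde{\mathbf D}(-,i)=0$. The terms of $M_-\otimes_\Lambda N$ are summands of sums of these modules. We may therefore replace $M_-\otimes_\Lambda\Omega\otimes_{\mathbf K}B$ by $\Theta(M_-)$ in the last formula.

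By 3.3.2(1) and 3.3.4, the complex $\Theta(M_x)$ is acyclic for $x\neq\bot$. So $\Theta(M_-)$ is quasi-isomorphic to its subcomplex supported at $\bot$. Since only the identity has target $\bot$, this subcomplex is $\mathbb Z\mathbf E(-,\bot)\otimes\Theta(\widetilde X)$. Applying $\mathbb Z\otimes^{\mathrm L}_{\mathbf E}-$ gives $\Theta(\widetilde X)$. $\square$

**3.3.6. Proof of Theorem 3.1.2.** By 2.2.2, 3.2.6 and 3.3.5, we have $\widetilde H_m(\mathcal C)\cong H_{m-2}(\Theta(\widetilde X))$.

By 3.1.4, $\widetilde X$ is the direct sum of the modules $\widetilde Y_k\otimes\mathbb Z^{(\mathbb N)}$ and of a module on which $a$ acts by zero. The latter contributes nothing, by 3.3.4.

On the $k$-th summand, $ab^jc$ acts by zero if $j\ne k$, so $U_j$ is acyclic there. For $j=k$, it acts by the shift of $\mathbb Z^{(\mathbb N)}$. The identity minus the shift is injective with cokernel $\mathbb Z$, so $U_k$ replaces this summand by $\widetilde Y_k$, naturally and up to quasi-isomorphism. Lemma 3.3.4 now gives the stated formula. $\square$

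## 4. The realisation theorem

### 4.1. Effective Moore complexes

**4.1.1. Lemma.** *Let $(A_k)$ be effective. Uniformly in $k$, there is an effective complex concentrated in degrees $0,1,2$ whose only homology is $A_k$, in degree $0$.*

*Proof.* Let $C$ be an effective complex with homology $(A_k)$, and let $Z_k$ be its group of $k$-cycles. When a new basis element of $C_k$ is listed, the group of cycles supported on the listed elements grows by a quotient that embeds in $\mathbb Z$. By integer linear algebra, we extend its current basis by at most one vector. This lists a basis of $Z_k$ in which the coordinates of any cycle can be computed. The complex $Z_{k+1}\to C_{k+1}\to Z_k$ has the required homology. $\square$

**4.1.2. Semi-simplicial sets.** A *pointed semi-simplicial set* has a base simplex in each dimension, and its face maps preserve them. The base simplices form a contractible subcomplex.

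Let $\Delta$ be the category with objects $0,\dots,5$ whose arrows $i\to j$ are the face operators from dimension $i$ to dimension $j$. A pointed semi-simplicial set $Y$ with no non-base simplex above dimension $5$ is a functor from $\Delta$ to pointed sets. The modules $\mathbb Z\Delta(-,j)$ form a projective resolution of $\mathbb Z$, whose value at $i$ is the chain complex of the $i$-simplex. Hence $\widetilde Y_{h\Delta}$ is the reduced chain complex of $Y$.

We use the following theorem of Rourke and Sanderson [RS, Theorem 5.3]. Let $Z'\subseteq Z$ be semi-simplicial sets and let $Y$ satisfy the Kan condition. Then every continuous map $|Z|\to|Y|$ that is semi-simplicial on $Z'$ is homotopic, relative to $|Z'|$, to a semi-simplicial map.

**4.1.3. Lemma.** *Let $(A_k)$ be effective and let $m\in\{2,3\}$. There is an enumerable sequence of pointed semi-simplicial sets $Y(A_k,m)$, with non-base simplices only in dimensions $2$ to $5$, whose only reduced homology is $A_k$, in degree $m$.*

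*Proof.* Shift the complex of 4.1.1 to degrees $m,m+1,m+2$. For each initial segment of its basis, we construct a pointed semi-simplicial set $Y$ with finitely many non-base simplices, and a quasi-isomorphism $\psi$ from the span of the segment to the reduced chains of $Y$. Each stage extends the previous one. Such a $Y$ is simply connected, since its $1$-skeleton lies in the base. It is therefore $(m-1)$-connected.

For a new basis element of degree $m$, adjoin an $m$-simplex whose faces are base simplices.

Let $x$ be a new element of degree $j+1$, with $j\in\{m,m+1\}$. An *expansion* of dimension $d$ freely adjoins a filler of a $d$-dimensional horn, together with its missing face. It is a homotopy equivalence. Repeated expansions of dimension at least $3$ embed $Y$ in a Kan semi-simplicial set, the smaller horns being filled by base simplices.

The Hurewicz map of $Y$ is surjective in degrees $m$ and $m+1$. By 4.1.2, the class of $\psi(\partial x)$ is thus represented, in the Kan extension, by a $j$-simplex $\eta$ whose faces are base simplices. A simplex of dimension at most $j$ is created by an expansion of dimension at most $j+1$, along a horn made of simplices of dimension at most $j$. So finitely many expansions of dimensions between $3$ and $j+1$ suffice to obtain $\eta$. After them, there is a chain $z$ such that
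$$\psi(\partial x)=\eta-\partial z.$$
These finite data exist, so an exhaustive search finds them.

Adjoin a $(j+1)$-simplex $\theta$ whose $0$-th face is $\eta$ and whose other faces are base simplices, and put $\psi(x)=\theta-z$. By the five lemma, $\psi$ remains a quasi-isomorphism.

The union of all stages has the required homology. The procedure is uniform in $k$, and we interleave it over all $k$. $\square$

**4.1.4. Lemma.** *There are a finite category $\Delta'$ without cycles of non-identity arrows and a full functor $\pi:\Delta'\to\Delta$, which is the identity on objects, such that $M_{h\Delta'}$ is acyclic whenever $M(0)=M(1)=0$.*

*Proof.* On the objects $0$ and $1$, let $\Delta'$ agree with $\Delta$. We add the objects $k=2,\dots,5$ in turn, so that the graph with vertices $\Delta'(k,0)$ and edges $\Delta'(k,1)$ is always a tree. This holds for $k=0,1$.

To define the functor $\Delta'(k,-)$ on the smaller objects, take $k+1$ disjoint copies of $\Delta'(k-1,-)$. Map the $i$-th copy to $\Delta(k,-)$ through the $i$-th facet of the $k$-simplex. For $1\le i\le k$, choose a vertex common to the facets $i-1$ and $i$, choose a lift of it in each of the two copies, and identify these lifts. The quotient is still a functor, since no non-identity arrow leaves $0$. It maps onto $\Delta(k,-)$ on the smaller objects. Its graph is a chain of trees glued at single vertices, hence a tree.

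Consequently, $0\to\mathbb Z\Delta'(-,1)\to\mathbb Z\Delta'(-,0)\to\mathbb Z\to0$ is exact, and $M_{h\Delta'}$ is the complex $M(1)\to M(0)$. $\square$

### 4.2. Prescribing the homology

**4.2.1. Theorem.** *For every $n\geq2$, the three conditions of Theorem A are equivalent.*

*Proof.* Condition (1) implies (2). Condition (2) implies (3) by 1.2.2, since $H_0$ is free on the connected components.

Assume (3). By 1.1.3, it suffices to distribute the groups $A_k$, for $k\geq1$, among finitely many connected finite convergent $(n+1)$-polygraphs with roots. We then take their wedge and add isolated $0$-cells to obtain $A_0$.

*Degrees $1\le k\le n-1$.* Write $A_k$ as a sum of cyclic groups. Take the $2$-polygraph with a $1$-cell $\bot\to *$, a loop $x$ at $*$ for each summand, and a $2$-cell $x^d\Rightarrow1$ for each summand of finite order $d$. The free $2$-category it generates is its own resolution, and its only reduced homology is $A_k$, in degree $1$. After $k-1$ suspensions, we obtain a polygraph of dimension at most $n$. We regard it as an $(n+1)$-polygraph without rules.

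*Degrees $k=n$ and $k=n+1$.* Take a finite simplicial complex whose only reduced homology is $A_k$, in degree $k-n+1$. Its poset of faces has the same homology. This poset has a finite convergent presentation, with the strict inequalities as generators and their compositions as rules. Suspend it $n-1$ times.

*Degrees $n+2$ and $n+3$.* Apply Theorem 3.1.2 to $\pi:\Delta'\to\Delta$, with
$$Y_0=Y(A_{n+2},2)\vee Y(A_{n+3},3)$$
and with $Y_k$ trivial for $k\geq1$. By 4.1.4, $(\widetilde Y_0)_{h\Delta'}$ is acyclic. Hence $\widetilde H_m(\mathcal C)\cong\widetilde H_{m-2}(Y_0)$, which is $A_{n+2}$ for $m=4$, is $A_{n+3}$ for $m=5$, and vanishes otherwise. Suspend $n-2$ times.

*All degrees from $n+4$ on.* Apply Theorem 3.1.2 to the identity of $\Delta$, with $Y_0$ trivial and $Y_k=Y(A_{n+k+3},2)$ for $k\ge1$. The reduced homology of $\mathcal C$ is $A_{n+k+3}$ in degree $k+5$, for $k\geq1$, and it vanishes below degree $6$. Suspend $n-2$ times. $\square$

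**4.2.2. Corollary.** *Let $n\ge2$, let $k\ge n+2$ and let $A$ be a recursively presented abelian group. There is an $n$-category with a finite convergent presentation whose only reduced homology is $A$, in degree $k$. If $k=n+2$ and $A$ is not finitely generated, this $n$-category does not have finite derivation type.*

*Proof.* A recursive presentation is an effective complex with $H_0=A$. By 4.1.1, the group $A$ placed in a single degree forms an effective sequence. Apply 4.2.1 and 1.2.3. $\square$

## 5. A counterexample with one generator and one relation

### 5.1. The polygraph

**5.1.1. Definition.** Let $\Sigma$ have one $0$-cell, one $1$-cell, and one $2$-cell with two inputs and two outputs. Write $s_i$ for this $2$-cell placed on the wires $i$ and $i+1$. The $2$-cells on a given number of wires are the words in the $s_i$, modulo $s_is_j=s_js_i$ for $|i-j|\ge2$. The only $3$-cell of $\Sigma$, on three wires, is
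$$\alpha:\ s_1s_2s_1\ \Rrightarrow\ s_1s_2s_2s_1.$$

**5.1.2. Active occurrences.** An occurrence $y$ of $s_{i+1}$ in a $2$-cell is *active* when it lies between two occurrences $x,x'$ of $s_i$, and no other occurrence of $s_{i-1}$, $s_i$ or $s_{i+1}$ lies between them. We call $x$ and $x'$ the first and second *flanks* of $y$. These notions do not depend on the representing word.

The other letters between the flanks commute with $s_i$ and can be moved outside. So $y$ is active exactly when the $2$-cell can be written $u\,xyx'\,v$. Two such factorisations differ by sliding letters that commute with both $s_i$ and $s_{i+1}$. These letters lie on other wires, so the two factorisations give the same $3$-cell.

Thus the rewriting steps correspond to the active occurrences, and the step at $y$ doubles $y$.

**5.1.3. Lemma.** *An active occurrence is never a flank. After an active occurrence $y$ is doubled, the active occurrences are exactly the former ones other than $y$, with the same flanks.*

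*Proof.* Let $y$ be an active occurrence of $s_{i+1}$. It is separated by some $s_i$ from every other occurrence of $s_{i+1}$, so it is not a flank. After doubling, there is no $s_{i+2}$ between its two copies, so they are not flanks either. Neither copy is active. Finally, the new copy lies between two other occurrences exactly when $y$ does, so no other activity condition changes. $\square$

**5.1.4. Convergence.** By 5.1.3, each step lowers the number of active occurrences, so $\Sigma$ terminates. Two distinct active occurrences can be doubled in either order, with the same result. We call the resulting $3$-sphere a *square*. Thus $\Sigma$ is convergent. The squares include a confluence diagram for each critical branching, so they form a homotopy basis of $\Sigma^\top$ [GM09, Proposition 4.3.4].

### 5.2. The fourth homology group

**5.2.1. Weights.** Let $(\epsilon_m)$ be the standard basis of $\mathbb Z^{(\mathbb N)}$. Let $y$ be an active occurrence of $s_{i+1}$. Its *successor*, if it exists, is the active occurrence $y'$ of $s_{i+1}$ whose first flank is the second flank of $y$.

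If $y'$ exists, give the step at $y$ the weight $\epsilon_m$, where $m$ is the number of occurrences of $s_{i+2}$ between $y$ and $y'$. Otherwise, give it the weight $0$.

None of these $m$ occurrences is active, since its flanks would be $y$ and $y'$. By 5.1.3, doubling an active occurrence $z\neq y$ therefore leaves the weight of the step at $y$ unchanged, unless $z=y'$. In that case, the weight becomes $0$. So, in the square on $y$ and $z$, the total weight of "$y$ then $z$" minus that of "$z$ then $y$" is
$$\begin{cases}\ \ \,\epsilon_m&\text{if }z\text{ is the successor of }y,\\ -\epsilon_m&\text{if }y\text{ is the successor of }z,\\ \ \ \,0&\text{otherwise,}\end{cases}\tag{$**$}$$
where $m$ counts the occurrences of $s_{i+2}$ between the two. This difference does not change when the square is put in a context.

The $3$-cells of $\Sigma^\top$ are zigzags of steps, modulo cancellation of inverse steps and the exchange relations. An exchange relation identifies the two sides of a square whose steps involve disjoint triples of occurrences, and there $(**)$ vanishes. Hence the signed sum of the weights defines a map $d$ on the $3$-cells of $\Sigma^\top$, additive for $\star_2$.

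**5.2.2. Lemma.** *For parallel $3$-cells $A,B$ of $\Sigma^\top$, the element $d(A)-d(B)$ does not change when $A$ and $B$ are put in a context of $\Sigma_2^*$.*

*Proof.* The pairs with this property form an equivalence relation that is stable under $\star_2$ and under contexts. By the exchange relations, it is also stable under $\star_0$ and $\star_1$. It is therefore a congruence. It contains the squares by $(**)$, and these form a homotopy basis. $\square$

**5.2.3. Theorem.** *For every $n\ge2$, the $(n-2)$-fold suspension of $\Sigma$ satisfies Theorem B.*

*Proof.* Let $P$ be a resolution built from $\Sigma$ as in 1.1.2. Its $3$-cells map to $\Sigma^\top$, the reversed copy of $\alpha$ going to $\alpha^{-1}$. For a $4$-cell $\Phi$ of $P$, put
$$\chi(\Phi)=d(s\Phi)-d(t\Phi).$$
This is additive for $\star_3$ and $\star_2$. By the exchange relations and 5.2.2, it is also additive for $\star_1$ and $\star_0$. So it defines a homomorphism on $(\lambda P)_4$. It vanishes on boundaries, since the source and the target of a $5$-cell are parallel. We obtain a homomorphism
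$$\chi:H_4(\lambda P)\to\mathbb Z^{(\mathbb N)}.$$

For $m\geq0$, consider the $2$-cell $s_1s_2s_1s_3^ms_2s_1$ on four wires. Both occurrences of $s_2$ are active, and the second is the successor of the first. Let $\Phi_m$ be a $4$-cell of $P$ that fills the corresponding square. Each side of the square contains $\alpha$ twice, so $\Phi_m$ is a cycle of $\lambda P$. By $(**)$, we have $\chi(\Phi_m)=\pm\epsilon_m$. Hence $\chi$ is surjective and $H_4$ has infinite rank.

After $n-2$ suspensions, we have a finite convergent $(n+1)$-polygraph with one $n$-cell and one $(n+1)$-cell. By 1.1.3, the group $H_{n+2}$ has infinite rank. By 1.2.3, the presented $n$-category does not have finite derivation type.

Finally, a finite $(n+1)$-polygraph without $(n+1)$-cells has finite derivation type. A terminating one without $n$-cells has no $(n+1)$-cells, since any rule would have equal source and target. Both numbers are therefore minimal. $\square$
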